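# The MC Ansatz Is Asymptotically Optimal for the EPR Hamiltonian on Random Regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MC ansatz of Marwaha, She and Sud is the ordinary QAOA circuit, applied to a non-commuting Hamiltonian. They found numerically that, with five layers, it beats earlier methods for the EPR Hamiltonian on random regular graphs. We prove that it is asymptotically optimal. For every degree $d\ge3$ and every $\varepsilon>0$, one fixed sequence of angles comes within $\varepsilon$ per edge of the largest eigenvalue on all large locally tree-like $d$-regular graphs. The same follows for Quantum MaxCut on bipartite graphs. The main tool is a control theorem: on the regular tree, under a mild condition on the state, the two QAOA pulses can follow any symmetric finite-range dynamics. At degree two the ansatz stays a constant distance from the optimum at every depth.

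## 1 Introduction

A variational circuit of constant depth sees only a bounded neighborhood of each edge. If it also starts from a symmetric state and uses only global pulses, it has few ways to act on that neighborhood. How much energy do these restrictions cost?

Marwaha, She and Sud [MSS24] studied this question for Quantum MaxCut (QMC) and the EPR Hamiltonian. They gave formulae for the energy of two QAOA-type circuits on high-girth regular graphs and evaluated them at small depth. On EPR, their MC ansatz beat every algorithm they tested. The formulae take exponential time in the depth, so the limiting energy was left open.

We show that for EPR the restrictions cost nothing once the degree is at least three.

### 1.1 Our contributions

1. **Optimality (Theorem 1).** For every $d\ge3$, the energy of the MC ansatz converges with depth to the true optimum per edge. The depth and angles depend only on the degree and the accuracy.
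2. **Control (Theorem 2).** The MC ansatz reproduces, on local observables, any finite-range evolution with the symmetries of the tree and of the spin flip, provided a simple correlation does not vanish along the way.
3. **The ring (Proposition 4).** At $d=2$, both ansätze of [MSS24] stay below $1.383$ per edge, whereas the optimum is $2\ln2>1.386$.

The proofs are analytic. They give no useful bound on the depth.

### 1.2 Related work

The QAOA is due to [FGG14], and its high-girth analysis to [BFM+22]. A variant for Hamiltonian problems was studied at small depth in [KKZ24]. A recent preprint shows that the QAOA attains the optimum of the classical Sherrington–Kirkpatrick model [OAI26]. Our problem is non-commuting and has fixed degree.

King introduced the EPR problem [Kin23]. Short circuits give worst-case ratios $0.809$ [JN25] and $0.8395$ [ALM+25]. Lee–Yang methods [WBGL26] have since given a spectral gap in a field and polynomial-time quantum algorithms [RT26, BGLW26]. The optimal value can also be approximated classically [Wei26, CL26]. The quantum algorithms have depth growing with the system size. The usual passage from a gap to a shallow circuit uses subexponential volume growth, which expanders lack. We know of no earlier constant-depth circuit proved to approach the optimum on these graphs.

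Universal computation with global pulses is well studied [Ben99, Rau05, Hu+25]. Those schemes use boundaries, sublattices or special initial states, none of which is present here. Spreading Pauli operators by global Clifford pulses goes back to [Rau05].

We borrow several other ideas. Lemma 5 adapts Kuwahara's bound on operator growth [Kuw15]. Lemma 6 is a finite-graph analogue of an inequality for trees [NT10]. Lemma 12 follows Wei's continuation in the field [Wei26], which we combine with Barvinok's interpolation [Bar16]. The flow in Appendix C is a coherent version of heat-flow transport [KM12].

## 2 Our setup

### 2.1 Problems

For a $d$-regular graph $G=(V,E)$ on $n$ vertices, the goal is to maximize
$$H_{\rm EPR}=\tfrac12\sum_{ab\in E}(I+X_aX_b-Y_aY_b+Z_aZ_b).$$
On a bipartite graph, applying $Y$ to one side turns this into the QMC Hamiltonian [Kin23].

A sequence of graphs is *locally tree-like* if, for each $R$, the fraction of vertices whose radius-$R$ ball is not a tree tends to zero. Random regular graphs, bipartite or not, have this property with high probability.

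### 2.2 Quantum algorithms

Put $\tau_{ab}=Z_aZ_b$, $B=\sum_aX_a$ and $C=\sum_e\tau_e$. An *MC circuit* of depth $p$ is
$$e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}.$$
The MC ansatz applies it to $|+\rangle^{\otimes n}$. This agrees with [MSS24] after rescaling the angles; their $D$ is our $q=d-1$. Their XY ansatz adds a $\sum Y_aY_b$ pulse, which is itself an MC circuit.

Let $\mathrm{MC}_p$ be the supremum over angles of the EPR energy per edge on the infinite $d$-regular tree. It is nondecreasing in $p$.

### 2.3 Symmetric dynamics on the tree

Let $\mathcal K$ be the space of formal real sums $K=\sum c_QQ$ of non-identity Pauli strings on the tree such that:

- $K$ is invariant under tree automorphisms;
- $K$ contains finitely many orbits of strings;
- every string has an even number of factors from $\{Y,Z\}$.

This is a Lie algebra under $i[\cdot,\cdot]$. Its elements also define Hamiltonians on $d$-regular graphs of large girth. We write $\|K\|_{\rm loc}$ for the sum of $|c_Q|$ over the strings that act on a fixed site.

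States converge when all local expectations converge. We write $\omega^K_s$ for $\omega$ evolved by $K$ for time $s$. Let $\mathcal S$ be the closure of the set of MC ansatz states. Let $\mathcal Q$ be the set of states reached from $|+\rangle$ by finitely many evolutions in $\mathcal K$.

We use standard consequences of the Lieb–Robinson bound [NSY19]. An evolved local observable has tails that decay faster than exponentially. Hence states in $\mathcal Q$ have decaying correlations, averaged local expectations on locally tree-like graphs converge to their tree values, and product formulas converge uniformly on bounded time intervals.

The letters $M$ and $c$ denote large and small positive constants that may change from line to line.

## 3 Results

### 3.1 Degree at least three

**Theorem 1 (Optimality of the MC ansatz).** *Fix $d\ge3$. For every locally tree-like sequence $G_n$ of $d$-regular graphs,*
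$$\lim_{p\to\infty}\mathrm{MC}_p=\lim_{n\to\infty}\frac{\lambda_{\max}(H_{\rm EPR}(G_n))}{|E(G_n)|}.$$
*In particular, for every $\varepsilon>0$ there are a depth and angles, depending only on $d$ and $\varepsilon$, that achieve energy at least $\lambda_{\max}-\varepsilon|E|$. This holds on every $d$-regular graph of large enough girth, and with high probability on a random $d$-regular graph.*

The proof is in Appendix C. It builds a symmetric finite-range evolution with nearly optimal energy and then applies the next theorem.

Call an invariant state *detectable* if some MC circuit turns it into a state with $\langle\tau_e\rangle\ne0$.

**Theorem 2 (Control by two pulses).** *Fix $d\ge3$. Let $\omega\in\mathcal S\cap\mathcal Q$ and $K\in\mathcal K$. If $\omega^K_s$ is detectable for all $s\in[0,T]$, then $\omega^K_T\in\mathcal S$.*

*An invariant state is detectable whenever $\langle X_aS_a^2\rangle\ne0$, where $S_a=\sum_{b\sim a}Z_b$.*

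This does not follow from the Lie algebra generated by $B$ and $C$. Complex conjugation, followed by $Z$ on one side of the tree and $Y$ on the other, negates that whole algebra but fixes $\sum X_aX_b$. The proof, in Appendix B, instead uses limits that depend on the state. Clifford pulses spread $X_v$ into a large Pauli string. Double commutators with these strings rescale small strings by different factors, which lets us separate them. The error terms are large in norm but act only on very unlikely configurations.

**Corollary 3.** *On bipartite graphs, Theorem 1 holds for QMC when the ansatz is followed by $Y$ on one side.*

### 3.2 Degree two

**Proposition 4 (The ring).** *For $d=2$, the EPR energy per edge of the MC and XY ansätze is, at every depth, at most*
$$\frac12\max_{0\le b\le1}\Big(b+\frac1{2\pi}\int_0^{2\pi}\sqrt{1-b^2\cos^2k}\,dk\Big)^2<1.383 .$$

The optimum on the ring is the Bethe value $2\ln 2$ (see [MSS24]). So the hypothesis $d\ge3$ is necessary. The proof is in Appendix D.

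## 4 Discussion

For EPR at degree at least three, neither extra drivers nor more depth than a constant can improve on the MC ansatz by a fixed amount per edge. The ring, where the five-layer numerics of [MSS24] came within $1.62\%$ of the optimum, is the one case in which it cannot converge to the optimum.

Two questions remain open. The first is the rate of convergence in $p$. The second is QMC on non-bipartite random graphs. Theorem 2 lets one design a state for that problem with arbitrary symmetric drivers, but we do not determine the best energy reachable in this way.

## References

- [ALM+25] A. Apte, E. Lee, K. Marwaha, O. Parekh, L. Sinjorgo, J. Sud. arXiv:2512.09896.
- [Bar16] A. Barvinok. *Combinatorics and Complexity of Partition Functions.* Springer, 2016.
- [BDL08] S. Bravyi, D. DiVincenzo, D. Loss. arXiv:0707.1894.
- [Ben99] S. Benjamin. arXiv:quant-ph/9909007.
- [BFM+22] J. Basso, E. Farhi, K. Marwaha, B. Villalonga, L. Zhou. arXiv:2110.14206.
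- [BGLW26] S. Bravyi, D. Gosset, Y. Liu, B. Wong. arXiv:2607.14401.
- [CL26] X. Chen, K. Liu. arXiv:2610.06724.
- [FGG14] E. Farhi, J. Goldstone, S. Gutmann. arXiv:1411.4028.
- [Hu+25] H.-Y. Hu et al. arXiv:2508.19075.
- [JN25] N. Ju, A. Nagda. arXiv:2504.10712.
- [Kin23] R. King. arXiv:2209.02589.
- [KKZ24] I. Kannan, R. King, L. Zhou. arXiv:2412.09221.
- [KLF+24] S. Kazi, M. Larocca, M. Farinati, P. Coles, M. Cerezo, R. Zeier. arXiv:2410.05187.
- [KM12] Y.-H. Kim, E. Milman. Math. Ann. 354 (2012).
- [KP86] R. Kotecký, D. Preiss. Commun. Math. Phys. 103 (1986).
- [Kuw15] T. Kuwahara. arXiv:1509.00521.
- [MSS24] K. Marwaha, A. She, J. Sud. arXiv:2412.15147.
- [NSY19] B. Nachtergaele, R. Sims, A. Young. J. Math. Phys. 60 (2019).
- [NT10] A. Naor, T. Tao. J. Funct. Anal. 259 (2010).
- [OAI26] OpenAI. *QAOA attains the SK ground-state energy in the thermodynamic-first limit.* Preprint, 2026.
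- [Rau05] R. Raussendorf. arXiv:quant-ph/0505122.
- [RT26] C. Rayudu, J. Takahashi. arXiv:2607.10765.
- [SF71] M. Suzuki, M. Fisher. J. Math. Phys. 12 (1971).
- [WBGL26] B. Wong, S. Bravyi, D. Gosset, Y. Liu. arXiv:2602.03605.
- [Wei26] D. Wei. arXiv:2609.26802.
- [Wor99] N. Wormald. *Models of random regular graphs.* Surveys in Combinatorics, 1999.

## A Useful lemmas

**Lemma 5 (Concentration).** *Fix finitely many elements of $\mathcal K$. Let $U$ be the product of their evolutions, for bounded times, on a finite graph of large girth. For every $\varepsilon>0$ there is $\lambda_0>0$, independent of the graph and the times, with the following property. In the state $U|+\rangle$, every edge set $b$ and every $|\lambda|\le\lambda_0$ satisfy*
$$\big\langle e^{\lambda\sum_{e\in b}\tau_e}\big\rangle\le\exp\Big(\lambda\sum_{e\in b}\langle\tau_e\rangle+\varepsilon|\lambda||b|\Big).$$

*Proof.* Say that $\Gamma$ has degree at most $k$ if it is a combination of strings of weight at most $k$. Let $N=\sum_a(1-X_a)/2$.

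Suppose $K_1$ is a sum of terms of norm at most one with disjoint supports. Then $\theta\mapsto e^{i\theta K_1}\Gamma e^{-i\theta K_1}$ has exponential type at most $2k$ and norm $\|\Gamma\|$ on the real axis. Bernstein's inequality gives $\|[K_1,\Gamma]\|\le2k\|\Gamma\|$. The same reasoning with $N$ and the Phragmén–Lindelöf principle gives $\|e^{\nu N}\Gamma e^{-\nu N}\|\le e^{\nu k}\|\Gamma\|$.

Each $K\in\mathcal K$ is a bounded combination of such $K_1$. So $\|[K,\Gamma]\|\le Mk\|\Gamma\|$, and this commutator has degree at most $k+r$ for a constant $r$. For $|s|$ below a constant $s_0$, term $j>k$ of the Taylor series of $e^{isK}\Gamma e^{-isK}$ therefore has degree at most $(1+r)j$ and norm at most $4^{-j}\|\Gamma\|$. The other terms sum to an operator of degree at most $(1+r)k$, whose norm is at most $2\|\Gamma\|$ by unitarity.

Define $\|\Gamma\|_\nu=\inf\sum_{k\ge1}e^{\nu k}\|\Gamma_k\|$ over decompositions of $\Gamma$ into pieces $\Gamma_k$ of degree at most $k$. For $\nu\le1/2$, one time step sends $\Gamma$ to $\Gamma'$ with $\|\Gamma'\|_{\nu/(1+r)}\le3\|\Gamma\|_\nu$. After boundedly many steps we obtain $\nu>0$ with
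$$\|e^{\nu N}U^\dagger\tau_eUe^{-\nu N}\|\le M .$$

Let $A=\sum_{e\in b}U^\dagger\tau_eU$ and $\phi_\lambda=e^{\lambda A/2}|+\rangle$. Then $\|e^{\nu N}\phi_\lambda\|\le e^{M|\lambda||b|}$ and $\|\phi_\lambda\|\ge e^{-|\lambda||b|}$. By Jensen's inequality, the normalized state $\phi_\lambda$ has $\langle N\rangle\le M|\lambda||b|$.

Approximate each $U^\dagger\tau_eU$ within $\varepsilon/4$ on a ball of fixed radius. By Cauchy–Schwarz, $\langle A\rangle_{\phi_\lambda}$ differs from $\langle A\rangle_+$ by at most
$$\varepsilon|b|/2+M_\varepsilon\sqrt{|b|\langle N\rangle}.$$
This is at most $\varepsilon|b|$ for small $\lambda$. Now integrate $\partial_\lambda\log\|\phi_\lambda\|^2=\langle A\rangle_{\phi_\lambda}$. ∎

**Lemma 6 (Few balls carry large mass).** *For every $\varepsilon>0$ there is $M$ such that the following holds for all large $t$, with $w=q^t$. There are $d$-regular graphs of arbitrarily large girth on which every $D:E\to[0,2]$ with $\|D\|_1\le w^{-M}n$ satisfies*
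$$\#\{v:\ D\text{ has mass at least }\varepsilon w\text{ in the radius-}(t+1)\text{ ball at }v\}\le M\|D\|_1/w .$$

*Proof.* In the configuration model, the expected number of sets of $s\le n/2$ vertices spanning at least $(1+\eta)s$ edges is at most $[2^{d+1}e(2s/n)^\eta]^s$. So with high probability there is no such set with $s\le2^{-1-(d+4)/\eta}n$. Any fixed girth has probability bounded away from zero [Wor99]. Choose a graph with both properties, taking $\eta=c/t$.

Call $v$ *heavy* if it is counted in the statement. Choose a constant $\ell$ so that each branch rooted at distance $\ell$ from $v$ has mass at most $\varepsilon w/8$ within the ball. If $v$ is heavy, at least three of these branches have mass at least $\varepsilon'w$, where $\varepsilon'=\varepsilon/(4dq^\ell)$. Let $z(v)$ be the median of their three roots. The map $v\mapsto z(v)$ is boundedly many-to-one.

Suppose there are $k=\lceil M\|D\|_1/w\rceil\ge1$ heavy vertices. Sample each edge independently with probability $LD_e/w$, where $3e^{-L\varepsilon'}\le1/4$. By Markov's inequality, some outcome has at most $3Lk/M$ sampled edges and hits all three branches for at least $k/2$ of these vertices.

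For each such $v$, join $z(v)$ to a sampled edge in each of the three branches. The union of these paths has $O(kt)$ vertices. At least $c_1k$ of them have degree three or more, where $c_1$ depends only on $d$ and $\varepsilon$. At most $6Lk/M$ of them are leaves. For large $M$, the union therefore has at least $c_1k/4$ more edges than vertices. For small $c$ and large $M$, this contradicts the choice of graph. ∎

## B Proof of the control theorem

Call $K\in\mathcal K$ *available* if $\omega_T^K\in\mathcal S$ whenever $\omega\in\mathcal S\cap\mathcal Q$ and $\omega^K_s(\tau)\neq0$ for all $s$ between $0$ and $T\in\mathbb R$. Let $\mathfrak h$ be the set of available interactions. It contains all conjugates of $B$ and $C$ by MC circuits. We will show that $\mathfrak h=\mathcal K$.

Throughout, "diagonal" refers to the $Z$ basis. The *flip set* of a string is the set of sites where it is $X$ or $Y$. We write $\partial F$ for the edge boundary of $F$.

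### B.1 Lie closure

**Lemma 7.** *The set $\mathfrak h$ is a real Lie algebra. It is preserved by conjugation by $e^{i\theta D}$ when $D=B$ or $D\in\mathfrak h$ is diagonal. It is also preserved by deleting all matrix elements between configurations whose values of $C$ differ by more than a given $f_0$.*

*Proof.* Let $K$ be the sum or the bracket of two available interactions. Suppose $|\omega^K_s(\tau)|\ge\mu>0$ on the time interval. The Trotter or group-commutator formula gives paths that converge uniformly to $\omega^K_s$. Eventually they lie in $\mathcal Q$ and have $|\langle\tau\rangle|\ge\mu/2$ throughout. Each of their segments then stays in $\mathcal S$, and so does the limit.

For $D$ as in the statement, including $D=C$, the map $i\,\mathrm{ad}_D$ acts on a given $K$ with finitely many frequencies. So the remaining operations are real polynomials in $i\,\mathrm{ad}_D$. ∎

### B.2 Separating Pauli strings

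Conjugate $X_v$ alternately by $e^{i\pi C/4}$ and $e^{i\pi B/4}$. The first pulse multiplies a string by $\tau_e$ for every boundary edge $e$ of its flip set. The second exchanges $Y$ and $Z$.

By induction, for each $t\ge2$ and $\sigma\in\{Y,Z\}$ we obtain $L=\sum_vP_v\in\mathfrak h$. The strings $P_v$ commute. Each is spherically symmetric, is supported within distance $t$ of $v$, and equals $\sigma$ on the whole sphere of radius $t$. Its flip set $F_v$ has a full outermost sphere, of radius $t$ when $\sigma=Y$ and $t-1$ when $\sigma=Z$.

Put $w=q^t$, and let $A_t(Q)$ be the set of $v$ for which $P_v$ anticommutes with $Q$. Pass to a subsequence of $t$ along which
$$N^\sigma(Q)=\lim|A_t(Q)|/w$$
exists for every $Q$ and both $\sigma$. Writing $|Q|$ for the weight, we have
$$|Q|/(2q)\le N^Y(Q)+N^Z(Q)\le M|Q|.\tag{1}$$

The upper bound counts balls. For the lower bound, at least half of the sites of $Q$ have a neighbor outside the subtree spanned by $Q$. Each such site gives $q^{t-1}$ centers $v$ whose strings meet $Q$ only there. That site anticommutes with at least one of $Y$ and $Z$.

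**Lemma 8 (Filter).** *If $H=\sum c_QQ\in\mathfrak h$, then $K=\sum c_QN^\sigma(Q)Q\in\mathfrak h$.*

*Proof.* Since the $P_v$ commute,
$$\frac{[L,[L,H]]}{4w}=\sum_Qc_Q\frac{|A_t(Q)|}{w}\,Q+\frac1w\sum_Qc_Q\sum_{v\ne v'\in A_t(Q)}P_vP_{v'}Q .$$
Call the first sum $K_t$, so that $K_t\to K$. Choose $f_0$, independent of $t$, so that the deletion in Lemma 7 fixes $K_t$. It turns the second sum into an operator $J_t$, and $K_t+J_t\in\mathfrak h$.

Fix $\omega\in\mathcal S\cap\mathcal Q$ with $\omega^K_s(\tau)\ge\mu>0$ on $[0,T]$. Negative values and negative times are treated in the same way. We will find one $\delta>0$ such that, starting from any state of this path, the dynamics of $K_t+J_t$ converges to that of $K$ uniformly up to time $\delta$. Since $\mathcal S$ is closed, finitely many such steps prove the lemma. Constants below do not depend on $t$.

*Where $J_t$ acts.* Work on a graph from Lemma 6, with $\varepsilon=\mu/8$ and very large girth. Prepare the starting state by the same evolutions as on the tree, so that $\langle\tau_e\rangle\ge7\mu/8$.

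For $v\ne v'$ within distance $2t+M$, define the *block* $b(v,v')=\partial F_v\setminus\partial F_{v'}$. It contains the outermost boundary edges of $F_v$ that point away from $v'$. So $w\le|b|\le Mw$, and there are at most $Mw^2n$ blocks.

Call $v$ *active* in a configuration $z$ if some block $b=b(v,v')$ has $\sum_{e\in b}\tau_e\le\mu|b|/4$. The string $P_vP_{v'}Q$ changes $C$ by
$$-2\sum_{e\in b(v,v')}\tau_e-2\sum_{e\in b(v',v)}\tau_e+O(1).$$
So for large $t$, the corresponding term of $J_t$ vanishes on $z$ unless $v$ or $v'$ is active. The terms involving a given $v$ have total coefficient at most $Mw$.

*A potential.* Fix $\lambda>0$ from Lemma 5 with $\varepsilon=\mu/8$. Define
$$\pi_b(y)=e^{\lambda(\mu|b|/2-\sum_{e\in b}y_e)},\qquad \Phi(z)=\min_{y\in[-1,1]^E}\Big(\|\tau(z)-y\|_1+\sum_b\pi_b(y)\Big).$$
Taking $y=\tau(z)$ shows that initially $\langle\Phi\rangle\le Mw^2n\,e^{-\lambda\mu w/4}$.

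Let $y^*$ be a minimizer for $z$. If $v$ is active through $b$, then either $\pi_b(y^*)\ge e^{\lambda\mu w/8}\ge w$, or $|\tau-y^*|$ has mass at least $\mu w/8$ on $b$. By Lemma 6, there is $\theta=w^{-O(1)}$ such that
$$\#\text{active}\le M\Phi(z)/w\qquad\text{whenever }\Phi(z)\le2\theta n.\tag{2}$$

*Growth of the potential.* The function $\Phi$ is 1-Lipschitz in $\tau$ for the $\ell^1$ norm. A term of $J_t$ changes at most $Mw$ edges. So, under the condition in (2),
$$\sum_{z'}|J_t(z,z')|\,|\Phi(z)-\Phi(z')|\le Mw^2\,\#\text{active}\le Mw\,\Phi(z).$$

A term of $K_t$ changes a bounded set $\Delta$ of edges. We claim that it changes $\Phi$ by at most $M\sum_{e\in\Delta}\sum_{b\ni e}\pi_b(y^*)$.

- For an increase, reset $y^*$ on $\Delta$ to the new values of $\tau$.
- For a decrease, replace the convex function $\sum_b\pi_b$ by its tangent plane at $y^*$, with gradient $g$. This bounds $\Phi(z')$ from below and is exact at $z$. The minimization then splits over edges, and $\min_{|y|\le1}(|\tau_e-y|+g_ey)$ lies in $[-|g_e|,|g_e|]$. Finally, $|g_e|=\lambda\sum_{b\ni e}\pi_b(y^*)$.

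Summing over terms and using $|b|\le Mw$ gives the bound $Mw\,\Phi(z)$ for $K_t$ as well.

Let $\Psi=\min(\Phi,\theta n)$. For large $n$, no term changes $\Psi$ when $\Phi>2\theta n$. For Hermitian $H'$ and a state $\phi$,
$$|\langle[H',\Psi]\rangle|\le\sum_z|\phi(z)|^2\sum_{z'}|H'(z,z')|\,|\Psi(z)-\Psi(z')|.$$
Hence $|\partial_s\langle\Psi\rangle|\le Mw\langle\Psi\rangle$ under $K_t+J_t$. For a small constant $\delta$, we get $\langle\Psi\rangle\le ne^{-cw}$ up to time $\delta$. By (2), and by the trivial bound $n$ when $\Phi>\theta n$, the expected fraction of active vertices is at most $w^Me^{-cw}$.

*Effect on observables.* Average a local observable over its placements in the graph and evolve it by $K_t$. By the Lieb–Robinson bound, the result is within $Mw/n$ of an operator that acts trivially on any given set of $O(w)$ sites. Duhamel's formula then bounds the effect of $J_t$ on its expectation by
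$$Mw^2\sup_{s\le\delta}\frac1n\sum_v\Pr[v\text{ is active}]^{1/2}\le w^Me^{-cw/2}.$$
Let the girth tend to infinity to transfer this bound to the tree. Then let $t\to\infty$. ∎

By polynomial interpolation, we may now keep exactly those strings of an available interaction whose values $(N^Y,N^Z)$ lie in a prescribed set. With (1), this gives a constant $M_0=M_0(d)$ for the following rule.

> **Gap rule.** If every string of $H\in\mathfrak h$ has weight at most $k$ or above $M_0k$, then the part of weight at most $k$ is in $\mathfrak h$.

### B.3 Removing a distant factor

**Lemma 9.** *Let $D=\sum c_SZ_S\in\mathcal K$. Suppose $\mathfrak h$ contains*
$$D_j=\sum_Sc_SZ_S\sum_ep_j(S,e)\,\tau_e+R_j .$$
*Here $R_j$ is diagonal with $\|R_j\|_{\rm loc}\to0$. The weights $p_j\ge0$ are invariant and have finite range, with $\sum_ep_j(S,e)\to1$ and $\max p_j\to0$. Then $D\in\mathfrak h$.*

*Proof.* Fix $\omega\in\mathcal S\cap\mathcal Q$ with $\mu=\omega(\tau)\ne0$. Diagonal dynamics preserves $\mu$. Under $D_j$, a string $O$ evolves to $e^{2isV_j}O$, where $V_j$ is the sum of the terms that anticommute with $O$. Up to $o(1)$ in norm,
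$$V_j=\sum_{S}{}'\,c_SZ_S\Big(\sum_ep_j(S,e)\tau_e\Big)+\sum_e{}'\,\tau_e\Big(\sum_Sc_Sp_j(S,e)Z_S\Big).$$
The primed sums run over the finitely many $Z_S$ and $\tau_e$ that anticommute with $O$.

Double counting shows that $\sum_Sp_j(S,e)$ is bounded. Correlations in $\omega$ decay and $\max p_j\to0$, so both inner sums have variance $o(1)$. The first has mean $\mu+o(1)$. The second has a bounded mean $\mu_j$ that does not depend on $e$.

All these operators commute. So the evolution of $\omega$ by $(D_j-\mu_jC)/\mu\in\mathfrak h$ converges to its evolution by $D$. ∎

### B.4 Tags

**Lemma 10.** *For every $R_0\ge2$, some automorphism preserves $\mathfrak h$, fixes every $Z_a$, and sends $X_a$ to $X_a\mathsf t_a$. Up to a fixed sign, the tag $\mathsf t_a$ is the product of $Z$ over a nonempty union of spheres about $a$, all of radius at least $R_0$.*

*Proof.* Take $\sigma=Y$ and put $T_v=\sum_{e\in\partial F_v}\tau_e$. Then $[C,P_v]=2T_vP_v$. So $L_g=\sum_vig(T_v)P_v\in\mathfrak h$ for every real odd polynomial $g$.

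Choose the odd cubic for which $g(T_v)$ is the sum of $\tau_e\tau_{e'}\tau_{e''}$ over all 3-subsets of $\partial F_v$. The terms of $i[L,L_g]$ with equal centers give $2\sum_vg(T_v)$. All other terms flip some $F_v\triangle F_{v'}$ and so have weight at least $w$. For large $t$, the gap rule gives
$$\sum_{\{e,e',e''\}}n_t(e,e',e'')\,\tau_e\tau_{e'}\tau_{e''}\in\mathfrak h,\tag{3}$$
where $n_t$ counts the $v$ for which all listed edges lie in $\partial F_v$.

Let $\kappa=\lim n_t/w$, for lists of one, two or three edges. These limits exist by inclusion–exclusion, and
$$N^Y(\tau_e\tau_{e'}\tau_{e''})=3\kappa(e)-2\sum_{\rm pairs}\kappa+4\kappa(e,e',e'').$$
For two edges at distance $r$, write $\kappa_r$ for their value of $\kappa$. Intersecting balls gives $\kappa_r\le Mq^{-r/2}$. For even $r\ge2$ we have $\kappa_r>0$, because centers that branch off at the midpoint have both edges on their outer boundary. This step uses $d\ge3$.

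Choose a positive value $\kappa_*$ of $\kappa_r$ that is smaller than every nonzero $\kappa_r$ with $r<R_0$. The set $\mathcal R=\{r:\kappa_r=\kappa_*\}$ is finite and lies in $[R_0,\infty)$. Choose $0<\eta<\kappa_*$ so that every other $\kappa_r$ differs from $\kappa_*$ by more than $\eta$. Choose $\rho\ge\max\mathcal R$ so that $\kappa_r\le\eta/20$ for $r>\rho$.

In (3), keep the strings with $|N^Y-3\kappa(e)+2\kappa_*|\le\eta$, and divide by $\kappa_*w|\partial F_v|$. Every coefficient is now $O(1/w)$.

- Triples with two pair distances at most $\rho$ have bounded diameter. They contribute $o(1)$ in $\|\cdot\|_{\rm loc}$.
- Any other triple is kept exactly when its closest pair has distance in $\mathcal R$.

For such a pair, the coefficients sum over the third edge to $1+o(1)$, since $\sum_{e''}n_t(e,e',e'')=n_t(e,e')(|\partial F_v|-2)$. Lemma 9 gives
$$D=\sum_{{\rm dist}(e,e')\in\mathcal R}\tau_e\tau_{e'}\in\mathfrak h .$$

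Conjugation by $e^{i\pi D/4}$ multiplies $X_a$, up to a phase, by every term of $D$ that contains $Z_a$. So $Z_b$ occurs in the tag exactly when an odd number of terms contain both $Z_a$ and $Z_b$. This number is even at distances $0$ and $1$, because each edge has an even number of partners. It is zero at the other distances below $R_0$, and it is one at distance $\max\mathcal R+2$. ∎

### B.5 Obtaining every string

Let $\mathcal D=\{1\}$ or $\{1,2\}$. The *generators* are the individual strings $X_a$, and $Y_aY_b$ with ${\rm dist}(a,b)\in\mathcal D$. A *word* is a nested commutator $i[g_k,\dots i[g_2,g_1]\dots]$ of generators.

**Lemma 11.** *If the orbit sums of the generators are in $\mathfrak h$, then so is the orbit sum of every word.*

*Proof.* We use induction on the size of a subtree $F$ that supports the generators of a nonzero word. The case $|F|=1$ is trivial.

If $g$ and $g'$ anticommute, then $[g,[g',g]]$ is a nonzero multiple of $g'$. The anticommutation graph of the generators on $F$ is connected. So we may lengthen the word until it uses every generator on $F$.

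For each $a\in F$, designate one occurrence of $X_a$. Give every other occurrence $j$ its own automorphism $\gamma_j$ from Lemma 10. Replace that occurrence by $\gamma_j$ applied to its orbit sum. Replace the designated $X_a$ by the image of $B$ under all the $\gamma_j$ whose occurrence acts on $a$. The resulting nested commutator is in $\mathfrak h$.

Expand it as a sum over placements of the occurrences in the tree. Tag $j$ appears at the sites of occurrence $j$ and at the sites of the corresponding designated occurrences. Thus it has at most four centers.

Suppose these centers do not cancel in pairs. Take a leaf of the subtree spanned by the surviving centers and look outward from it. This shows that the product of these tags has weight at least $q^{\rho_j}$, where $\rho_j$ is the largest radius of tag $j$. Choose the radii to exceed $|F|+2$ and to grow fast enough with $j$. Then the last uncancelled tag forces the whole term to have weight above $M_0|F|$.

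Suppose instead that all tags cancel. Let $\varphi(a)$ be the position of the designated $X_a$. Every other occurrence is then placed at the image of its sites under $\varphi$. Every edge of $F$ occurs, so $\varphi$ is a graph homomorphism. The tags are disjoint from $\varphi(F)$, so they commute with the placed generators and drop out. The term is the original word transported by $\varphi$, and it has weight at most $|F|$.

The gap rule isolates the sum over these $\varphi$. Injective maps give a positive multiple of the desired orbit sum. The other maps give orbit sums of words on smaller subtrees, which are available by induction. ∎

*Proof of Theorem 2.* First take $\mathcal D=\{1\}$. Let $x,s,y$ be distinct neighbors of a vertex $o$, and let $y'\ne o$ be a neighbor of $y$. Starting from $\tau_{xo}$, take commutators in turn with
$$X_o,\ \tau_{oy},\ \tau_{os},\ X_o,\ X_y,\ \tau_{yy'},\ \tau_{oy},\ X_y .$$
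The result is a nonzero multiple of $Z_xZ_s\tau_{yy'}$. Commuting further with $X_{y'},\tau_{y'y''},\tau_{yy'},X_{y'}$ moves the edge factor outward to $\tau_{y'y''}$.

Each $\tau_e$ is a word, and the Lie algebra generated by Pauli strings is spanned by words. So Lemma 11 gives the orbit sum of $Z_xZ_s\tau_e$ for arbitrarily distant $e$. By Lemma 9, $\sum_{{\rm dist}(a,b)=2}Z_aZ_b\in\mathfrak h$. Rotating by $B$ gives its $YY$ version.

We may therefore take $\mathcal D=\{1,2\}$. We use the following result of [KLF+24, Section III]. On a connected graph that is neither bipartite nor a cycle, the individual $X_a$ and $Z_aZ_b$ generate every Pauli string with an even number of $Y$ and $Z$ factors, except the identity and the all-$X$ string. Apply it to a large ball with edges at distances one and two. Lemma 11 gives $\mathfrak h=\mathcal K$.

Now let $\omega^K_s$ be detectable on $[0,T]$. By compactness, this interval splits into finitely many pieces, on each of which a single MC circuit $U$ makes $\langle\tau\rangle$ nonzero. The circuit $U$ preserves $\mathcal S$ and $\mathcal Q$, and $UKU^\dagger\in\mathcal K=\mathfrak h$. So each piece stays in $\mathcal S$.

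Finally, suppose $\omega$ is not detectable. Consider the interactions whose mean per site vanishes in every image of $\omega$ under an MC circuit. They form a linear space that contains $C$. Differentiating in the angles shows that this space is closed under brackets with $B$ and $C$. So it contains $[C,[C,B]]=4\sum_aX_aS_a^2$, and $\omega(X_aS_a^2)=0$. ∎

## C Proof of optimality

Write $H=H_{\rm EPR}$ on a finite $d$-regular graph. For $\epsilon>0$, let $\psi_\epsilon$ be the top eigenvector of $B+\epsilon H$, normalized by $\langle+|\psi_\epsilon\rangle=1$. By Perron–Frobenius it is unique, positive in the $Z$ basis, and invariant under the spin flip. Define
$$f_\epsilon(z)=\bigotimes_a\big(\langle+|+z_a\langle-|\big)\,\psi_\epsilon .$$
At $z\in\{\pm1\}^n$ this is proportional to the amplitude in the $Z$ basis. Call a polynomial *stable* if it has no zero in the open unit polydisk.

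### C.1 Zero-freeness and locality

**Lemma 12.** *There is $\epsilon_0=\epsilon_0(d)>0$ such that $f_\epsilon$ extends analytically to $\mathfrak D=\{|\epsilon|<\epsilon_0\}\cup\{\operatorname{Re}\epsilon>0\}$ and is stable there.*

*Proof.* By the Suzuki–Fisher theorem [SF71] (see also [WBGL26]), $e^{\beta H}$ preserves stability for $\beta\ge0$. So does $e^{\beta B/\epsilon}$ when $\operatorname{Re}\epsilon>0$, since it shrinks the variables. The Trotter formula and Hurwitz's theorem show that the polynomial of $e^{\beta(H+B/\epsilon)}|+\rangle$ is stable.

Normalize its constant term to one. Stability then bounds its coefficients. It converges to $f_\epsilon$ for real $\epsilon$ as $\beta\to\infty$. The theorems of Vitali and Hurwitz give the claim on the half-plane.

For small $\epsilon$ we use the convergence and linked-cluster results of [BDL08]. They express $f_\epsilon$ as the sum of $\prod_ic_{S_i}z^{S_i}$ over collections of disjoint nonempty sets $S_i$. Here $c_S=\sum_{p\ge1}c_{S,p}\epsilon^p$, with $\sum_{S\ni a}|c_{S,p}|\le M(d)^p$ and $c_{S,p}=0$ for $|S|>2p$. So $\sum_{S\ni a}|c_S|e^{|S|}\le1$ for $|\epsilon|<\epsilon_0$. This is the Kotecký–Preiss condition [KP86], which implies stability. The two extensions agree on a real interval. ∎

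Fix $h,\delta\in(0,1]$ and put $\lambda=e^{-2\delta}$. Our target is the state $e^{\delta B}\psi_{1/h}$, whose amplitudes are proportional to $f_{1/h}(\lambda z)$. From now on, constants depend only on $d$ and $\delta$. Define the multi-affine polynomial
$$F(y)=2^{-n}\sum_{z\in\{\pm1\}^n}f_\epsilon(\lambda z)^2\prod_a(1+y_az_a).$$

**Lemma 13.** *There is an open rectangle $\Omega\supset[-1,1]$, depending only on $\delta$, such that $W=\log F$ is analytic and $|\partial_aW|\le M$ for $(\epsilon,y)\in\mathfrak D\times\Omega^n$.*

*Proof.* Let $p(x,x')$ be multi-affine and stable. Then $p(x,x)=\alpha(1-\xi x)(1-\xi'x)$ with $\alpha\neq0$ and $|\xi|,|\xi'|\le1$. The average of $p(\lambda z,\lambda z)(1+yz)$ over $z=\pm1$ is $\alpha$ times
$$\tfrac{1+y}2(1-\lambda\xi)(1-\lambda\xi')+\tfrac{1-y}2(1+\lambda\xi)(1+\lambda\xi').$$
This is nonzero for $y\in[-1,1]$. Indeed, both ratios $(1-\lambda\xi)/(1+\lambda\xi)$ and $(1-\lambda\xi')/(1+\lambda\xi')$ have positive real part, so their product is not a negative real number. By compactness it stays nonzero on a fixed neighborhood of $[-1,1]$.

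Apply this one site at a time to $f_\epsilon(x)f_\epsilon(x')$. It follows that $F\ne0$ when all $y_a$ lie in that neighborhood. Since $F$ is affine in $y_a$, the ratio $\partial_aF/F$ is bounded on a smaller rectangle. ∎

Expand $W=\sum_j\epsilon^jW_j(y)$ at $\epsilon=0$. If each edge has its own coupling, then $F$ factors over the components of the coupled edges, so $W$ is additive. Hence $W_j$ is a sum over connected subgraphs with at most $j$ edges. Each contributes a real even polynomial in its own variables that depends only on that subgraph.

Map the unit disk conformally onto $\mathfrak D$, fixing $0$ and the real axis. Truncate the Taylor series of $W$ in the disk variable. For every $\eta\in(0,1]$ this gives real numbers $c_0,\dots,c_k$, independent of the graph, such that $\widetilde W=\sum_{j\le k}c_jW_j$ satisfies
$$|\partial_a(W-\widetilde W)|\le\eta\quad\text{on }\Omega^n,\ \text{at }\epsilon=1/h.\tag{4}$$
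We fix $\epsilon=1/h$ from here on.

**Lemma 14.** *Let $\Xi$ be analytic on $\Omega^n$ with $|\Xi|\le1$, and let $y,y'\in[-1,1]^n$. If $y^{(a)}$ denotes $y$ with $y_a$ replaced by $y'_a$, then $\sum_a|\Xi(y^{(a)})-\Xi(y)|\le M$.*

*Proof.* Map each factor $\Omega$ to the unit disk, sending $y_a$ to $0$. The images of the $y'_a$ have modulus at most some $r=r(\Omega)<1$.

The homogeneous part of $\Xi$ of degree $k$ is bounded by one. Average it after multiplying the variables by independent $k$-th roots of unity. Only the pure powers remain, so their coefficients have absolute values summing to at most one. The claim follows with $M=\sum_{k\ge1}r^k$. ∎

### C.2 A stable flow to the target

For $t\in[0,1]$, define the unit vector
$$\chi_t(z)=\big(F(tz)/(2^nF(0))\big)^{1/2}.$$
Then $\chi_0=|+\rangle$ and $\chi_1\propto e^{\delta B}\psi_{1/h}$.

Write $z^a$ for $z$ with spin $a$ flipped, and $\nabla_ag(z)=g(z^a)-g(z)$. Put $u_a=\nabla_a\log\chi_t=\frac12\nabla_aW(tz)$. Define $\tilde u_a$ from $\widetilde W$ in the same way. Lemmas 13 and 14 and equation (4) give, for all $a$ and $z$,
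$$|u_a|+\sum_b|\nabla_bu_a|\le Mt,\qquad |u_a-\tilde u_a|+\sum_b|\nabla_b(u_a-\tilde u_a)|\le M\eta t.\tag{5}$$

Since $F$ is multi-affine, $t\,\partial_tF(tz)=-\frac12\sum_a\nabla_aF(tz)$. Equivalently,
$$\partial_t\chi_t=A_t\chi_t,\qquad A_t=-\frac1{2t}\sum_a\sinh(u_a)X_a .$$
The operator $A_t$ is real and antisymmetric. Define $\tilde A_t$ using $\tilde u_a$. It has finite range, and on the tree $i\tilde A_t$ is a continuous path in a finite-dimensional subspace of $\mathcal K$.

Let $\phi_t$ solve $\partial_t\phi_t=\tilde A_t\phi_t$ with $\phi_0=|+\rangle$. To compare it with $\chi_t$, put
$$b_a=X_a-e^{u_a},\qquad \mathcal E=\sum_a\|b_a\phi_t\|^2 .$$
Note that $b_a\chi_t=0$.

**Lemma 15.** *For all $t\in[0,1]$, we have $\mathcal E\le M\eta^2n$.*

*Proof.* Write $\phi_t=\chi_tg$, so that $(b_a\phi_t)(z)=\chi_t(z^a)\nabla_ag(z)$. By (5), one spin flip changes $\chi_t$ by a bounded factor. So $\mathcal E$ is comparable to $\sum_{a,z}\chi_t(z)^2|\nabla_ag(z)|^2$. Differentiating,
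$$\partial_t(b_a\phi_t)=\tilde A_tb_a\phi_t+\Gamma_a\phi_t+[b_a,\tilde A_t-A_t]\phi_t,\qquad\Gamma_a=\partial_tb_a+[b_a,A_t].$$
The first term preserves the norm.

Let $m_{ab}(z)=|\nabla_a\nabla_b\log\chi_t(z)|/t$. This is symmetric in $a,b$, is unchanged by flipping $a$ or $b$, and satisfies $\sum_bm_{ab}\le M$. The off-diagonal entries of $\Gamma_a$ join $z$ to $z^b$ or $z^{ab}$ and have size at most $Mm_{ab}(z)$.

Differentiating $b_a\chi_t=0$ gives $\Gamma_a\chi_t=0$. Therefore
$$(\Gamma_a\phi_t)(z)=\sum_{z'}\Gamma_a(z,z')\chi_t(z')\big(g(z')-g(z)\big),$$
and so
$$|(\Gamma_a\phi_t)(z)|\le M\chi_t(z)\sum_bm_{ab}(z)\big(|\nabla_ag(z)|+|\nabla_bg(z)|+|\nabla_bg(z^a)|\big).$$
Apply Cauchy–Schwarz, sum over $a$ and $z$, and substitute $z\mapsto z^a$ in the last term. This gives $\sum_a\|\Gamma_a\phi_t\|^2\le M\mathcal E$.

The entries of $[b_a,\tilde A_t-A_t]$ have the same pattern. Their size is at most $M(\eta\,m_{ab}+|\nabla_b(u_a-\tilde u_a)|/t)$. By (5), the row and column sums are at most $M\eta$, and so is the operator norm.

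Thus $\partial_t\sqrt{\mathcal E}\le M\sqrt{\mathcal E}+M\eta\sqrt n$. Since $\mathcal E=0$ at $t=0$, Grönwall's inequality finishes the proof. ∎

### C.3 Proof of Theorem 1

*The path is detectable.* In the state $\phi_t$, writing $X_a=e^{u_a}+b_a$ gives
$$\langle X_aS_a^2\rangle\ge c\langle S_a^2\rangle-M\|b_a\phi_t\|.$$
For a neighbor $a'$ of $a$, we have $S_a(z)^2+S_a(z^{a'})^2\ge2$. Hence
$$2\le\|S_a\phi_t\|^2+\|S_aX_{a'}\phi_t\|^2\le M\langle S_a^2\rangle+M\|b_{a'}\phi_t\|^2 .$$
By Lemma 15, the average of $\langle X_aS_a^2\rangle$ over $a$ is at least $c-M\eta$. This is positive for small $\eta$, uniformly in $t$.

*The final energy is nearly optimal.* Let $H'=e^{\delta B}(H+hB)e^{-\delta B}$. Then $H'\chi_1=E'\chi_1$ with $E'\ge\lambda_{\max}(H)-hn$. Also $\|H'-H\|\le(h+M_1\delta)n$, where $M_1$ depends only on $d$.

The operator $H'$ is a sum of bounded terms on vertices and edges. Expand $(H'-E')\phi_1$ in differences of $g$, as we did for $\Gamma_a$. This gives $\|(H'-E')\phi_1\|\le M\sum_a\|b_a\phi_1\|\le M\eta n$. Therefore
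$$\langle\phi_1|H|\phi_1\rangle\ge\lambda_{\max}(H)-(2h+M_1\delta+M\eta)\,n.\tag{6}$$
Choose first $h$ and $\delta$, and then $\eta$, so that the loss in (6) is at most $\varepsilon|E|$.

*Passing to the ansatz.* Apply these estimates to $G_n$. The terms of $\tilde A_t$ are bounded, and they agree with the tree interaction away from short cycles. So averaged local expectations in $\phi_t$ converge to those of the corresponding path on the tree.

Approximate $\tilde A_t$ by a step function of $t$. The resulting path on the tree lies in $\mathcal Q$ and still has $\langle X_aS_a^2\rangle>0$. By Theorem 2, applied to each step, its endpoint is in $\mathcal S$. Thus (6) gives
$$\sup_p\mathrm{MC}_p\ge\limsup_n\frac{\lambda_{\max}(H(G_n))}{|E(G_n)|}-2\varepsilon .$$
Conversely, the energy per edge of any fixed MC circuit on $G_n$ converges to its tree value. So $\sup_p\mathrm{MC}_p\le\liminf_n\lambda_{\max}/|E|$. Let $\varepsilon\to0$. ∎

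## D Proof for the ring

Apply the Jordan–Wigner transformation with $X_j=1-2c_j^\dagger c_j$. The operators $B$, $C$ and $\sum Y_jY_{j+1}$ become quadratic. So both ansätze produce translation-invariant Gaussian states.

Put $\mu=\langle X_j\rangle$ and $\Delta=2|\langle c_jc_{j+1}\rangle|$. Wick's theorem gives
$$\langle X_jX_{j+1}\rangle=\mu^2-4|\langle c_j^\dagger c_{j+1}\rangle|^2+\Delta^2 .$$
Also $\langle Z_jZ_{j+1}-Y_jY_{j+1}\rangle\le2\Delta$. So the energy per edge is at most $\frac12(\mu^2+(1+\Delta)^2)$.

In momentum space, put $p_k=\langle1-n_k-n_{-k}\rangle$ and $s_k=2|\langle c_kc_{-k}\rangle|$. These are components of a Bloch vector, so $p_k^2+s_k^2\le1$. Moreover, $\mu$ is the mean of $p_k$, and $\Delta$ is at most the mean of $s_k|\sin k|$. For $a^2+b^2=1$ with $b\ge0$, Cauchy–Schwarz gives
$$a\mu+b(1+\Delta)\le b+\frac1{2\pi}\int_0^{2\pi}\sqrt{1-b^2\cos^2k}\,dk .$$
Maximizing over $(a,b)$ proves the first bound in Proposition 4.

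The right side equals
$$b+1-\sum_{j\ge1}\binom{2j}{j}^2\frac{b^{2j}}{16^j(2j-1)}.$$
Keeping six terms of the sum gives a concave upper bound $\bar g$. It satisfies $\bar g(1)<1.6616$, $\bar g'(1)>-0.013$ and $\bar g'(0.9)>0$. So its maximum is below $1.663$, and $1.663^2/2<1.383$. ∎
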